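\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\Kset}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\calE}{{\cal E}}
\newcommand{\od}{\overline{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\minrank}{minrk}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\parity}{par}

\begin{document}

\title{{\bf Local and Fractional Variants of Hedetniemi's Problem}}
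\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local chromatic number of a graph is the least $\ell$ for which some proper coloring shows at most $\ell$ colors on every closed neighborhood. Hedetniemi's problem for this parameter asks whether its value on a categorical product $G \times H$ is the smaller of its values on $G$ and $H$. We solve this problem: if both factors have local chromatic number at least $n$, then the least possible local chromatic number of the product is exactly $\min(n,4)$.

The upper bound holds in a much stronger form. For every $n$ and every field, we construct two graphs of local orthogonality dimension at least $n$ whose product is $4$-colorable. One of them also has girth, fractional chromatic number, and vector chromatic number at least $n$. This shows that Zhu's fractional variant of the Poljak--R\"odl function is bounded, and equals $\min(n,4)$ as well. It strengthens the recent disproof of the weak Hedetniemi conjecture by Raanes (2026). The lower bound is a local analogue of a theorem of El-Zahar and Sauer (Combinatorica,~1985), and its proof uses group actions on trees.
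\end{abstract}

\section{Introduction}

This paper concerns the behavior of local and fractional coloring parameters under the categorical product of graphs. We first recall what is known for the chromatic number and which questions remain for its relatives, and then state our results. Graphs are simple, and they are finite with the exception of the covering graphs and trees in Section~\ref{sec:three}.

\paragraph*{Chromatic number of products.}
The {\em categorical product} $G \times H$ has vertex set $V(G) \times V(H)$, and $(g,h)$ is adjacent to $(g',h')$ if $gg' \in E(G)$ and $hh' \in E(H)$. A coloring of either factor induces a coloring of the product, so $\chi(G \times H) \leq \min(\chi(G),\chi(H))$. Hedetniemi~\cite{Hed66} conjectured in 1966 that equality always holds. In terms of the Poljak--R\"odl function~\cite{PR81}
\[ f(n) = \min \{ \chi(G \times H) \mid \chi(G) \geq n,~\chi(H) \geq n \}, \]
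the conjecture says that $f(n)=n$. El-Zahar and Sauer~\cite{ES85} confirmed it for $n \leq 4$, and Shitov~\cite{Shitov19} refuted it for large $n$. Further work~\cite{HW21,Zhu20} led to the bound $f(n) \leq (1/2+o(1)) \cdot n$. The weak Hedetniemi conjecture, that $f$ is unbounded, was recently disproved by Raanes.

\begin{theorem}[\cite{Raanes26}]\label{thm:Raanes}
For every $n \geq 4$, it holds that $f(n)=4$.
\end{theorem}

\paragraph*{Fractional \& topological lower bounds.}
The {\em fractional chromatic number} $\chi_f(G)$ is the least total weight of a non-negative weighting of the independent sets of $G$ that covers every vertex with weight at least $1$. The {\em vector chromatic number} $\chi_v(G)$ of a graph with an edge is the least real $k>1$ for which the vertices can be assigned unit vectors whose inner product on every edge is at most $-1/(k-1)$~\cite{KMS98}. It is well known that $\chi_v(G) \leq \chi_f(G) \leq \chi(G)$. Lower bounds of a different kind come from the Borsuk--Ulam theorem. A graph is called {\em topologically $t$-chromatic} if the coindex of its box complex certifies that it needs $t$ colors (see Definition~\ref{def:top}).

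Each of these methods respects products. Hedetniemi's equality is true for $\chi_f$~\cite{Zhu11}, for $\chi_v$~\cite{GRRSV20}, and for the coindex~\cite{SZ10}. Thus, if a product has small chromatic number, then at most one factor can have a large fractional chromatic number. Zhu~\cite{Zhu11} introduced a function that measures whether even one factor can, namely,
\[ f_{\mathrm{frac}}(n) = \min \{ \chi(G \times H) \mid \chi_f(G) \geq n,~\chi(H) \geq n \}. \]
Shitov's construction shows that $f_{\mathrm{frac}}(n)<n$ for large $n$, which leaves the question of whether $f_{\mathrm{frac}}$ is bounded (see the discussion in~\cite{Zhu21}). Since $f \leq f_{\mathrm{frac}}$, Theorem~\ref{thm:Raanes} does not answer it.

\paragraph*{Local chromatic number \& local orthogonality dimension.}
A {\em local $\ell$-coloring} is a proper coloring, with any number of colors, in which every closed neighborhood contains at most $\ell$ colors. The least such $\ell$ is the {\em local chromatic number} $\chi_l(G)$ of Erd\H{o}s et al.~\cite{EFHKRS86}. It satisfies $\chi_f(G) \leq \chi_l(G) \leq \chi(G)$~\cite{KPS05} and is monotone under homomorphisms. Whether $\chi_l(G \times H) = \min(\chi_l(G),\chi_l(H))$ is listed as an open problem in Zhu's survey~\cite[Section~2]{Zhu25}. Equivalently, one asks whether
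\[ f_{\mathrm{loc}}(n) = \min \{ \chi_l(G \times H) \mid \chi_l(G) \geq n,~\chi_l(H) \geq n \} \]
equals $n$. Again, Theorem~\ref{thm:Raanes} gives no answer, because graphs of arbitrarily large chromatic number can have local chromatic number $3$~\cite{EFHKRS86}.

Attias and Haviv~\cite{AH21} proposed to measure locality by dimension instead of by the number of colors. An {\em orthogonal representation} of $G$ over a field $\Fset$ gives each vertex $v$ a vector $u_v$ with $\langle u_v,u_v \rangle \neq 0$, so that adjacent vertices get orthogonal vectors. The {\em local orthogonality dimension} $\od_l(G,\Fset)$ is the least $\ell$ such that, in some orthogonal representation, the vectors of each closed neighborhood span at most $\ell$ dimensions. Replacing colors by standard basis vectors gives
\begin{equation}\label{eq:chain}
\od_l(G,\Fset) \leq \chi_l(G) \leq \chi(G).
\end{equation}
A related parameter is Haemers's minrank of the complement, $\minrank_\Fset(\overline{G})$, which is also at most $\chi(G)$ (see Section~\ref{sec:local}). Both parameters obey a topological lower bound. For minrank it is due to Alishahi and Meunier, and for $\od_l$ to Attias and Haviv. The latter extends a bound of Simonyi and Tardos~\cite{ST06} on $\chi_l$.

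\begin{theorem}[\cite{AM21,AH21}]\label{thm:top}
If $H$ is topologically $t$-chromatic and has an edge, then over every field $\Fset$, both $\minrank_\Fset(\overline{H})$ and $\od_l(H,\Fset)$ are at least $\lceil t/2 \rceil +1$.
\end{theorem}

\subsection{Our Contribution}

Our first result shows that a product can be $4$-colorable even when one factor is hard to color for a semidefinite reason, the other for a topological reason, and neither has a representation of small local dimension.

\begin{theorem}\label{thm:main}
For every integer $n \geq 4$ and every field $\Fset$, there exist graphs $G$ and $H$ with $\chi(G \times H) \leq 4$ such that
\begin{enumerate}
  \item $G$ has girth at least $n$, and $\chi_f(G) \geq \chi_v(G) \geq n$,
  \item $H$ is topologically $n$-chromatic, and
  \item $\od_l(G,\Fset)$, $\od_l(H,\Fset)$, $\minrank_\Fset(\overline{G})$, and $\minrank_\Fset(\overline{H})$ are all at least $n$.
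\end{enumerate}
\end{theorem}
\noindent
By the theorem of El-Zahar and Sauer, four colors cannot be replaced by three. This does not exclude a {\em local} $3$-coloring of such a product, which may use any number of colors. Our second result does exclude it.

\begin{theorem}\label{thm:three}
For all graphs $G$ and $H$, if $\chi_l(G \times H) \leq 3$ then $\chi_l(G) \leq 3$ or $\chi_l(H) \leq 3$.
\end{theorem}

Together, the two theorems answer both questions above.

\begin{corollary}\label{cor:main}
For every integer $n \geq 1$, it holds that $f_{\mathrm{loc}}(n) = f_{\mathrm{frac}}(n) = \min(n,4)$.
\end{corollary}

\begin{proof}
The upper bounds follow from $G=H=K_n$, from Theorem~\ref{thm:main}, and from~\eqref{eq:chain}. By~\cite{ES85}, we have $f_{\mathrm{frac}}(n) \geq f(n) \geq \min(n,4)$. A graph has $\chi_l \geq 2$ exactly when it has an edge, and $\chi_l \geq 3$ exactly when it is not bipartite. Both properties pass from two factors to their product, so $f_{\mathrm{loc}}(n) \geq n$ for $n \leq 3$. For $n \geq 4$, Theorem~\ref{thm:three} gives $f_{\mathrm{loc}}(n) \geq 4$.
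\end{proof}

Theorem~\ref{thm:main} also shows that the analogues of $f$ for the local orthogonality dimension and for the minrank of the complement are at most $4$ over every field. For these two parameters we do not determine whether the eventual value is $3$ or $4$. The consequence of Theorem~\ref{thm:main} for the ordinary chromatic number is Theorem~\ref{thm:Raanes}, and is due to Raanes. Our proof does not rely on that theorem, and we make no claim about the other parameters of the graphs constructed in~\cite{Raanes26}.

The lower bounds in Theorem~\ref{thm:main} rest on two ideas from~\cite{AH21}, which we collect in Section~\ref{sec:local}. The first is that topological obstructions survive when dimension is measured locally, and it takes care of $H$. The second is that a generic linear map turns a small local dimension into a small global one. It lets us take care of $G$ by counting configurations in a space of bounded dimension.

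The main work is the construction of $G$, given in Section~\ref{sec:lift}. Its vertices are arranged on a line so that, wherever the line is cut at a bounded number of points, a thick neighborhood of the resulting separator maps to a circle with adjacent vertices nearly antipodal. The graph $H$ is a Borsuk graph, whose vertices specify the cuts and a sign for each piece. In Section~\ref{sec:coloring} we send the separator to the equator of the $2$-dimensional sphere and each piece to the pole given by its sign, and this yields four colors. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, which can be read independently.

\section{Lower Bounds on the Local Orthogonality Dimension}\label{sec:local}

This section prepares one lower bound for each of the two factors.

A {\em $d$-dimensional bi-representation} of a graph $G$ over a field $\Fset$ assigns to each vertex $v$ a pair $(u_v,w_v) \in \Fset^d \times \Fset^d$ with $\langle u_v,w_v \rangle \neq 0$, so that $\langle u_v,w_{v'} \rangle = \langle u_{v'},w_v \rangle = 0$ for every edge $vv'$. The least possible $d$ is $\minrank_\Fset(\overline{G})$~\cite{Peeters96}. Clearly, it does not increase when the field is extended. The next lemma is the infinite-field form of the random projection argument in~\cite[Section~6]{AH21}, which builds on~\cite{SDL13}.

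\begin{lemma}\label{lemma:project}
If $\Kset$ is an infinite field that contains $\Fset$, then every graph $G$ satisfies $\minrank_\Kset(\overline{G}) \leq \od_l(G,\Fset)$.
\end{lemma}

\begin{proof}
Put $\ell = \od_l(G,\Fset)$, and let $(u_v)$ be an orthogonal representation in $\Fset^t \subseteq \Kset^t$ that attains it. Let $U_v$ be the span over $\Kset$ of the vectors of the closed neighborhood of $v$, so $\dim(U_v) \leq \ell$. For each $v$, there is a nonzero polynomial in the entries of $A \in \Kset^{\ell \times t}$ whose non-vanishing implies that $A$ is injective on $U_v$. As $\Kset$ is infinite, some $A$ is injective on all of these spaces. The vector $u_v$ is orthogonal to the vectors of its neighbors and not to itself, so it lies outside their span. By injectivity, $Au_v$ lies outside the span of their images. Hence some $w_v \in \Kset^\ell$ is orthogonal to those images and not to $Au_v$. The pairs $(Au_v,w_v)$ form a bi-representation.
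\end{proof}

Let $\Sph^t$ denote the Euclidean unit sphere in $\R^{t+1}$. We use the following notion from~\cite{ST06}. Theorem~\ref{thm:top} applies to it, as explained in~\cite[Remark~2.1]{AH21}.

\begin{definition}\label{def:top}
The box complex $B_0(H)$ is the simplicial complex on $V(H) \times \{+,-\}$ whose faces are the sets $(A \times \{+\}) \cup (A' \times \{-\})$ in which every vertex of $A$ is adjacent to every vertex of $A'$. The graph $H$ is {\em topologically $t$-chromatic} if there is a continuous map $\Sph^{t-1} \to B_0(H)$ under which the antipodal map corresponds to the exchange of signs.
\end{definition}

Our second factor is a finite Borsuk graph, as provided by the following standard lemma.

\begin{lemma}\label{lemma:Borsuk}
For every $t \geq 1$ and $\delta \in (0,1)$, there is a finite set $V \subseteq \Sph^t$ such that the graph on $V$ in which $z$ and $z'$ are adjacent when $\|z+z'\| \leq \delta$ has an edge and is topologically $(t+1)$-chromatic.
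\end{lemma}

\begin{proof}
Choose $V$ so that the open balls of radius $\delta/2$ around its points cover $\Sph^t$. Write $a_+ = \max(a,0)$. Given $z \in \Sph^t$, give $(x,+)$ the weight $(\delta/2-\|x-z\|)_+$ and $(x,-)$ the weight $(\delta/2-\|x+z\|)_+$. Both signs receive positive weight, and if $(x,+)$ and $(x',-)$ have positive weights then $\|x+x'\|<\delta$. Normalizing the weights gives the required map.
\end{proof}

\section{Graphs with Balanced Separators}\label{sec:lift}

In this section we construct the first factor. We begin with the property that will allow us to color the product.

\subsection{Balanced Sets}

An {\em ordered graph} is a graph on a vertex set $[N] = \{1,\ldots,N\}$ together with an orientation of its edges. The orientation need not agree with the order. The {\em imbalance} of a cycle is the absolute difference between its numbers of forward and backward edges. A set $U$ of vertices is {\em $\eps$-balanced} if every cycle in the subgraph induced by $U$ has imbalance at most $\eps$ times its length. The following potential argument goes back to Minty~\cite{Minty62}.

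\begin{lemma}\label{lemma:height}
If $U$ is $\eps$-balanced, then it has an {\em $\eps$-height function}, that is, a function $h:U \to \R$ with $|h(v)-h(u)-1| \leq \eps$ for every edge inside $U$ that is directed from $u$ to $v$.
\end{lemma}

\begin{proof}
Let a forward step cost $1+\eps$ and a backward step cost $-1+\eps$. A closed walk in $U$ decomposes into cycles and edges traversed back and forth, so its cost is non-negative. Hence, the least cost $h(v)$ of a walk in $U$ that ends at $v$ is well defined. For an edge directed from $u$ to $v$, we have $h(v) \leq h(u)+1+\eps$ and $h(u) \leq h(v)-1+\eps$.
\end{proof}

\begin{definition}\label{def:sep}
For a vertex $p$ of an ordered graph, the {\em separator} at $p$ is
\[ B(p) = \{p\} \cup \{ v<p \mid v \mbox{ has a neighbor } w \geq p \}. \]
For a set $P$ of vertices, let $B_r(P)$ be the set of vertices at distance at most $r$ from $\bigcup_{p \in P}B(p)$, where distances ignore the orientation. The graph has {\em $(r,k,\eps)$-balanced separators} if $B_r(P)$ is $\eps$-balanced whenever $|P| \leq k$.
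\end{definition}
\noindent
The sets $B(p)$ are the bags of a path decomposition, so this is a strong form of having a small path-chromatic number in the sense of Seymour~\cite{Seymour16}. Our goal is the following.

\begin{theorem}\label{thm:G}
For all integers $n \geq 3$, $r \geq 0$, and $k \geq 1$, every $\eps>0$, and every field $\Kset$, there is an ordered graph $G$ with $(r,k,\eps)$-balanced separators, girth at least $n$, $\chi_v(G) \geq n$, and $\minrank_\Kset(\overline{G}) \geq n$.
\end{theorem}

\subsection{A Sampler of Large Girth}

We need a hypergraph without short cycles in which some edge is representative of any given assignment of vectors. It is obtained by the deletion method of Erd\H{o}s and Hajnal~\cite{EH66} and two known results.
\begin{itemize}
  \item {\em Grothendieck's inequality} (see, e.g.,~\cite{AN06}). There is an absolute constant $C$ such that if a real matrix $A$ satisfies $|\sum A_{s,s'} \sigma_s \sigma'_{s'}| \leq a$ for all sign vectors $\sigma,\sigma'$, then $|\sum A_{s,s'} \langle x_s,x'_{s'} \rangle| \leq Ca$ for all Euclidean vectors $x_s,x'_{s'}$ of norm at most $1$.
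  \item {\em The zero-pattern bound}~\cite{RBG01}. Over any field, a sequence of $q$ polynomials of degree at most $d$ in $m$ variables has at most $\binom{qd+m}{m}$ zero-patterns.
\end{itemize}

\begin{lemma}\label{lemma:sampler}
For every finite nonempty set $V$, integers $g,d \geq 2$, real $\eta>0$, and field $\Kset$, there exist an integer $\Delta$, a finite set $S$, and a nonempty family $\calE$ of injective maps $e:V \times [\Delta] \to S$ with the following properties.
\begin{enumerate}
  \item\label{itm:girth} The bipartite incidence graph, which joins each $e \in \calE$ to the elements of its image, has no cycle of length at most $2g$.
  \item\label{itm:mean} For all Euclidean vectors $(x_s)_{s \in S}$ of norm at most $1$, with average $\overline{x}$, there is $e \in \calE$ such that $\| \frac{1}{\Delta}\sum_{a \in [\Delta]} x_{e(v,a)} - \overline{x} \| \leq \eta$ for all $v \in V$.
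  \item\label{itm:span} For all vectors $(y_s)_{s \in S}$ in $\Kset^d$, there are $e \in \calE$ and $s \in S$ such that $y_s \in \linspan \{ y_{e(v,a)} \mid a \in [\Delta] \}$ for all $v \in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\Delta \geq 8|V|/\eta^2$ such that $d \cdot (1-2^{-d-1})^{\lfloor \Delta/d \rfloor} \leq 1/(2|V|)$. Let $S=[N]$, where $N$ tends to infinity and all other parameters stay fixed. Choose $M = \lceil N^{1+1/(2g)} \rceil$ maps $V \times [\Delta] \to S$ uniformly and independently.

The expected number of non-injective maps is $O(M/N)$. For $2 \leq \ell \leq g$, the expected number of cycles of length $2\ell$ in the incidence graph is at most $(NM)^\ell \cdot (|V|\Delta/N)^{2\ell}$. Both quantities are $O(\sqrt{N})$. So with probability $1-o(1)$, deleting at most $N=o(M)$ maps leaves a family $\calE$ of injective maps that satisfies Item~\ref{itm:girth}.

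Call a function from the set of all maps $V \times [\Delta] \to S$ to $[-1,1]$ a {\em test}. By Hoeffding's inequality, the average of a test over the $M$ chosen maps deviates from its expectation by more than $N^{-1/(8g)}$ with probability at most $2\exp(-N^{1+1/(4g)}/2)$. The deletion changes the average by $o(1)$. Hence, for any family of $2^{O(N \log N)}$ tests fixed in advance, we may assume that all their averages over $\calE$ are within $o(1)$ of their expectations. We use two such families.

For Item~\ref{itm:mean}, use the tests $e \mapsto \sigma_{e(p)} \sigma'_{e(q)}$, where $p,q \in V \times [\Delta]$ are distinct and $\sigma,\sigma' \in \{\pm 1\}^S$. They show that the matrix with entries $\Pr_{e \in \calE}[e(p)=s,~e(q)=s'] - N^{-2}$ satisfies the hypothesis of Grothendieck's inequality with $a=o(1)$. The vectors $z_s = x_s-\overline{x}$ have norm at most $2$ and sum to zero. Therefore $\mathbb{E}_{e \in \calE} \langle z_{e(p)},z_{e(q)} \rangle = o(1)$, uniformly in the choice of the vectors. Expanding the squares, we get for large $N$ that
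\[ \mathbb{E}_{e \in \calE} \sum_{v \in V} \Big\| \frac{1}{\Delta} \sum_{a \in [\Delta]} z_{e(v,a)} \Big\|^2 \leq \frac{4|V|}{\Delta} + o(1) \leq \eta^2, \]
and Item~\ref{itm:mean} follows.

For Item~\ref{itm:span}, call a map $e$ {\em good} for $y=(y_s)$ if it satisfies the conclusion with some $s$. We claim that at least half of all maps are good. For a subspace $W$ of $\Kset^d$, let $\mu(W)$ be the fraction of $s \in S$ with $y_s \in W$. Choose $W$ to maximize $\mu(W) \cdot 2^{-\dim(W)}$. Then $\mu(W) \geq 2^{-d}$, and every proper subspace $W'$ of $W$ has $\mu(W') \leq \mu(W)/2$. Fix $v$, and expose the vectors $y_{e(v,1)},\ldots,y_{e(v,\Delta)}$ of a random map one at a time. As long as their span does not contain $W$, the next vector lies in $W$ and outside that span with probability at least $2^{-d-1}$. After at most $d$ such events, the span contains $W$. Splitting the exposure into $d$ rounds, we see from the choice of $\Delta$ that the final span fails to contain $W$ with probability at most $1/(2|V|)$. Since $W$ contains some $y_s$, a union bound over $v$ proves the claim.

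The set of good maps depends only on which subfamilies of $y$ are linearly independent. This is determined by the zero-pattern of the minors of the $d \times N$ matrix $y$, which are $N^{O(1)}$ polynomials of degree at most $d$ in $dN$ variables. So only $2^{O(N \log N)}$ sets of good maps occur. Using their indicators as tests, we conclude that $\calE$ meets each of them.
\end{proof}

\subsection{The Lift}

The next lemma replaces the vertices of a graph $J$, one at a time, by samplers. Each step is a variant of Tutte's construction~\cite{Descartes54} in its large-girth form (see~\cite{KN99}), and running the steps along a template is in the spirit of the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR79}. The point here is that, with a suitable order on the new graph, the operation increases the radius $r$ in Definition~\ref{def:sep} by one.

For a graph $G$ with an edge, put $\lambda(G) = 1/(\chi_v(G)-1)$. This is the largest $\lambda$ for which the vertices can be assigned vectors of norm {\em at most} $1$ with inner product at most $-\lambda$ on every edge. Indeed, such vectors can be extended to unit vectors using a private coordinate for each vertex.

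\begin{lemma}\label{lemma:lift}
Let $n \geq 3$, $r \geq 0$, and $k \geq 1$ be integers, let $\eps,\eta>0$, and let $\Kset$ be a field. Let $J$ be an ordered graph on $[m]$ with $\minrank_\Kset(\overline{J}) \geq n$. Suppose that for every $j \in [m]$, the set
\[ Z_j = \{j\} \cup \{ i<j \mid \dist_J(i,\{j,\ldots,m\}) \leq r \} \]
is $\eps$-balanced. Then there is an ordered graph $G$ with $(r,k,2\eps)$-balanced separators, girth at least $n$, $\minrank_\Kset(\overline{G}) \geq n$, and $\lambda(G) \leq \lambda(J)+\eta$.
\end{lemma}

\begin{proof}
For each $j$, take an $\eps$-height function $h_j$ on $Z_j$, extend it by zero to $[m]$, and put $A_j = 1+2\max_i |h_j(i)|$.

We define ordered graphs $D_1,\ldots,D_m$, each with an orientation-preserving homomorphism $\pi$ to $J$. The graph $D_1$ is a single vertex, which is mapped to $1$ and is called its {\em core}. For $j \geq 2$, apply Lemma~\ref{lemma:sampler} with $V=V(D_{j-1})$, $d=2(n-1)$, the error $\eta/m$, and an integer
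\begin{equation}\label{eq:g}
g = g_j \geq \max \big( n,~2k \cdot |V(D_{j-1})| \cdot A_j/\eps \big).
\end{equation}
The graph $D_j$ consists of the resulting set $S$, which is its {\em core} and is mapped to $j$, and a disjoint copy of $D_{j-1}$ for each $e \in \calE$. Whenever $\pi(v)$ is adjacent to $j$ in $J$, we join the vertex $v$ of the copy $e$ to the core vertices $e(v,1),\ldots,e(v,\Delta)$ and orient these edges as in $J$. In the order of $D_j$, the core comes {\em first}, followed by the copies one after another, each in its own order. We let $G=D_m$.

\medskip\noindent{\bf Girth.}
Since the maps of $\calE$ are injective, a core vertex of $D_j$ has at most one neighbor in each copy of $D_{j-1}$. Consider a cycle that meets the core, and contract each of its maximal subpaths that lies inside a copy. The result is a closed walk without backtracking in the incidence graph. By Item~\ref{itm:girth} of Lemma~\ref{lemma:sampler},
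\begin{equation}\label{eq:long}
\mbox{every cycle of $D_j$ that meets the core has length greater than $g_j$.}
\end{equation}
Every other cycle lies in a single copy. By induction, $G$ has girth at least $n$.

\medskip\noindent{\bf Vector colorings and minrank.}
Let $D_j^+$ be obtained from $D_j$ by adding the vertices $j+1,\ldots,m$, putting $\pi(i)=i$ for each of them, and joining each such $i$ to every vertex $v$ for which $\pi(v)$ is adjacent to $i$ in $J$. Then $D_1^+=J$ and $D_m^+=G$. We compare $D_j^+$ with $D_{j-1}^+$.

Suppose that $(x_v)$ are vectors of norm at most $1$ with inner product at most $-\lambda$ on the edges of $D_j^+$. Apply Item~\ref{itm:mean} of Lemma~\ref{lemma:sampler} to the vectors of the core, and let $e$ be the resulting map. Give $D_{j-1}$ the vectors of the copy $e$, give $j$ the average $\overline{x}$ of the core, and keep the vectors of $j+1,\ldots,m$. A neighbor $i>j$ of $j$ was adjacent to the whole core, so $\langle x_i,\overline{x} \rangle \leq -\lambda$. A neighbor $v$ of $j$ in $D_{j-1}$ was adjacent to all the vertices $e(v,a)$, so $\langle x_v,\overline{x} \rangle \leq -\lambda+\eta/m$. Thus $\lambda(D_{j-1}^+) \geq \lambda(D_j^+)-\eta/m$, and summing over $j$ gives $\lambda(G) \leq \lambda(J)+\eta$.

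Next, suppose that $D_j^+$ has an $(n-1)$-dimensional bi-representation over $\Kset$. Apply Item~\ref{itm:span} of Lemma~\ref{lemma:sampler} to the pairs $y_s=(u_s,w_s)$ of the core, and let $e$ and $s$ be as given there. Give $D_{j-1}$ the pairs of the copy $e$, give $j$ the pair $y_s$, and keep the pairs of $j+1,\ldots,m$. A neighbor $i>j$ of $j$ was adjacent to $s$. For a neighbor $v$ of $j$ in $D_{j-1}$, the two linear conditions imposed by $v$ hold for every $y_{e(v,a)}$, hence also for $y_s$. So $D_{j-1}^+$ has an $(n-1)$-dimensional bi-representation. As $J$ has none, $G$ has none.

\medskip\noindent{\bf Separators.}
Call the nested copies of $D_1,\ldots,D_m$ from which $G$ is built {\em blocks}. Each block is an interval of the order, and each vertex belongs to the core of exactly one block. Each edge joins a core vertex of a block to a later vertex of that block. Fix a set $P$ with $|P| \leq k$, and call a block {\em marked} if it meets $P$.

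For $p \in P$, every vertex of $B(p)$ lies in the core of a marked block. This is clear for $p$ itself. If $v<p \leq w$ and $vw$ is an edge, then $v$ lies in the core of a block that contains $w$, and this block, being an interval, contains $p$. In particular, an unmarked block is disjoint from $B_0(P)$.

Let $Q'$ be an unmarked copy of $D_{j-1}$, and let $v \in Q' \cap B_r(P)$. A path of length at most $r$ from $v$ to $B_0(P)$ must leave $Q'$. Its first vertex outside $Q'$ lies in the core of a larger block, so it is mapped by $\pi$ into $\{j,\ldots,m\}$. Since $\pi$ is a homomorphism and $\pi(v)<j$, we conclude that
\begin{equation}\label{eq:unmarked}
\pi \big( Q' \cap B_r(P) \big) \subseteq Z_j.
\end{equation}

Now consider a cycle of length $\ell$ inside $B_r(P)$. Let $Q$ be the smallest block that contains it, and suppose that $Q$ is a copy of $D_j$. The cycle meets the core of $Q$, so $\ell>g_j$ by~\eqref{eq:long}. Define the error of an edge directed from $u$ to $v$ as $|h_j(\pi(v))-h_j(\pi(u))-1|$. The differences of $h_j \circ \pi$ sum to zero around the cycle, so its imbalance is at most the sum of the errors of its edges. At most $k$ of the copies of $D_{j-1}$ in $Q$ are marked. At most $2k \cdot |V(D_{j-1})|$ edges of the cycle touch these copies, and each has error at most $A_j$. By~\eqref{eq:unmarked}, every other edge of the cycle is mapped to an edge inside $Z_j$, so its error is at most $\eps$. By~\eqref{eq:g}, the imbalance is at most
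\[ \eps \ell + 2k \cdot |V(D_{j-1})| \cdot A_j \leq \eps \ell + \eps g_j \leq 2\eps\ell. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Let $G_{-1}$ be $K_{n+1}$ with any orientation, so $\lambda(G_{-1})=1/n$ and $\minrank_\Kset(\overline{G_{-1}})=n+1$. Put $\eta = (\frac{1}{n-1}-\frac{1}{n})/(r+1)$. For $i=0,\ldots,r$, obtain $G_i$ by applying Lemma~\ref{lemma:lift} to $J=G_{i-1}$, with radius $i$ and with $2^{i-r-1}\eps$ in place of $\eps$. Then $G_i$ has $(i,k,2^{i-r}\eps)$-balanced separators.

We have to verify the hypothesis on the sets $Z_j$. For $i=0$, they are singletons. For $i \geq 1$, consider a shortest path from a vertex of $Z_j \setminus \{j\}$ to $\{j,\ldots,m\}$. Its next-to-last vertex belongs to $B(j)$. Hence $Z_j \subseteq B_{i-1}(\{j\})$, and this set is $2^{i-r-1}\eps$-balanced in $G_{i-1}$.

The graph $G=G_r$ satisfies $\lambda(G) \leq 1/(n-1)$, that is, $\chi_v(G) \geq n$. Its other properties are given by the lemma.
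\end{proof}

\section{A Four-Coloring of the Product}\label{sec:coloring}

We now color the product of a graph with balanced separators and a sufficiently fine Borsuk graph. As in the usual proof of the Hobby--Rice theorem and of necklace splitting (see~\cite{AW86}), a point of the sphere is read as a partition of an interval into signed pieces.

\begin{proposition}\label{prop:color}
Let $t \geq 1$, and let $G$ be an ordered graph with $(4,5t,\frac{1}{20})$-balanced separators. Then there exist $\delta \in (0,1)$ and a map $c:V(G) \times \Sph^t \to [4]$ such that $c(u,z) \neq c(v,z')$ whenever $uv \in E(G)$ and $\|z+z'\| \leq \delta$.
\end{proposition}

\begin{proof}
Let $V(G)=[N]$. For $z \in \Sph^t$ and $0 \leq i \leq t+1$, put $p_i(z) = (N+1)(z_1^2+\cdots+z_i^2)$. We call $p_1(z),\ldots,p_t(z)$ the {\em cuts} of $z$. For $q \in [N]$, let $\rho_z(q)$ be the distance on the real line from $q$ to the nearest cut, and put $P(z) = \{ q \in [N] \mid \rho_z(q) \leq 2 \}$. Note that $|P(z)| \leq 5t$. We assign to each pair $(v,z)$ a latitude, a longitude, and a hemisphere.

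\medskip\noindent{\bf Latitude.}
Define
\[ d_z(v) = \min \Big( 4,~ \min_{q \in [N]} \big( \dist_G(v,B(q)) + 4 \cdot (\rho_z(q)-1)_+ \big) \Big). \]
This is a continuous and even function of $z$, and $|d_z(u)-d_z(v)| \leq 1$ on every edge $uv$. If $v \in B(q)$ for some $q$ with $\rho_z(q) \leq 1$, then $d_z(v)=0$. If $d_z(v)<4$, then $v \in B_3(P(z))$, so $v$ and all its neighbors lie in $B_4(P(z))$.

\medskip\noindent{\bf Longitude.}
For each $P \subseteq [N]$ with $|P| \leq 5t$, let $h_P$ be a $\frac{1}{20}$-height function on $B_4(P)$, extended by zero to $[N]$. The weight $w_P(z) = \prod_{q \in [N] \setminus P}(\rho_z(q)-2)_+$ is positive exactly when $P \supseteq P(z)$. Define
\[ h_z(v) = \frac{\sum_P w_P(z) \cdot h_P(v)}{\sum_P w_P(z)}. \]
This too is a continuous and even function of $z$. On $B_4(P(z))$, the function $h_z$ is a convex combination of $\frac{1}{20}$-height functions, so it is a $\frac{1}{20}$-height function.

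\medskip\noindent{\bf Hemisphere.}
Suppose that $d_z(v)>0$. Since $v \in B(v)$, we have $\rho_z(v)>1$, so $p_{i-1}(z)<v<p_i(z)$ for a unique $i \in [t+1]$. Then $z_i \neq 0$, and we let $s_z(v)$ be its sign. Where it is defined, $s_z(v)$ is a locally constant and odd function of $z$.

If $uv$ is an edge with $u<v$, and both $s_z(u)$ and $s_z(v)$ are defined, then they are equal. Otherwise, some cut $p$ lies strictly between $u$ and $v$. Then $q=\lceil p \rceil$ satisfies $u<q \leq v$ and $\rho_z(q) \leq 1$, so $u \in B(q)$ and $d_z(u)=0$, a contradiction.

\medskip
Now put $\theta_z(v) = \frac{\pi}{8} \cdot d_z(v)$, and define the unit vector
\[ \Phi(v,z) = \big( \cos\theta_z(v) \cdot e^{\mathrm{i}\pi h_z(v)},~ \sin\theta_z(v) \cdot s_z(v) \big) \in \C \times \R = \R^3, \]
where the last coordinate is $0$ if $d_z(v)=0$. It depends continuously on $z$.

Let $uv$ be an edge. Let $\sigma$ be the common value of those of $s_z(u),s_z(v)$ that are defined, or $1$ if neither is. Consider the vector $y = (\cos\theta_z(u) \cdot e^{\mathrm{i}\pi h_z(v)},~ -\sigma \sin\theta_z(u))$. It differs from $\Phi(v,-z)$ only in its latitude, so $\|\Phi(v,-z)-y\| \leq \pi/8$. Moreover,
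\[ \|\Phi(u,z)+y\| = \cos\theta_z(u) \cdot \big| e^{\mathrm{i}\pi h_z(u)} + e^{\mathrm{i}\pi h_z(v)} \big| \leq \pi/20. \]
Indeed, either $d_z(u)=4$ and the cosine vanishes, or $u,v \in B_4(P(z))$ and $h_z(u)-h_z(v)$ is within $\frac{1}{20}$ of $\pm 1$. It follows that $\|\Phi(u,z)+\Phi(v,-z)\| \leq 7\pi/40 < 0.55$. By uniform continuity, there is $\delta \in (0,1)$ such that
\begin{equation}\label{eq:antipodal}
\|\Phi(u,z)+\Phi(v,z')\| < 2/3 \quad \mbox{whenever $uv \in E(G)$ and $\|z+z'\| \leq \delta$.}
\end{equation}

Finally, let $a_1,\ldots,a_4 \in \Sph^2$ be the vertices of a regular tetrahedron. Its inradius is $1/3$, so every $x \in \Sph^2$ satisfies $\langle x,a_i \rangle \geq 1/3$ for some $i$. Let $c(v,z)$ be such an index for $x=\Phi(v,z)$. The sum of two vectors with the same index has norm at least $2/3$, so the proposition follows from~\eqref{eq:antipodal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
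Put $t=2n$, and let $\Kset$ be an infinite field that contains $\Fset$. Let $G$ be given by Theorem~\ref{thm:G} with $r=4$, $k=5t$, and $\eps=\frac{1}{20}$. It has the required girth and vector chromatic number. Since $\minrank_\Kset(\overline{G}) \geq n$, we have $\minrank_\Fset(\overline{G}) \geq n$, and Lemma~\ref{lemma:project} gives $\od_l(G,\Fset) \geq n$.

Take $\delta$ from Proposition~\ref{prop:color}, and let $H$ be the graph given by Lemma~\ref{lemma:Borsuk} for $t$ and $\delta$. The map $c$ restricts to a proper $4$-coloring of $G \times H$. The graph $H$ is topologically $(2n+1)$-chromatic, hence also topologically $n$-chromatic, and Theorem~\ref{thm:top} gives the remaining two bounds.
\end{proof}

\section{Products with Local Chromatic Number Three}\label{sec:three}

This section is devoted to Theorem~\ref{thm:three}. We lift a local $3$-coloring of a product to a pair of trees, where colors can be combined by taking medians. Two cases then arise: either a doubled odd closed walk of one factor acts trivially on the trees, or the coloring can be pushed onto a circle. This division follows Wrochna's proof that square-free graphs are multiplicative~\cite{Wrochna17}. Here the target has many squares, and we handle them using non-positive curvature.

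\subsection{Two Trees}

The {\em median} $\med(s_1,\ldots,s_k)$ of an odd number of vertices of a tree is the unique vertex that lies, for every edge, on the side containing a majority of the $s_i$. We note that
\begin{equation}\label{eq:lip}
\dist(s_i,s'_i) \leq 1 \mbox{ for all } i \quad \Longrightarrow \quad \dist \big( \med(s_1,\ldots,s_k),\med(s'_1,\ldots,s'_k) \big) \leq 1.
\end{equation}
Indeed, any two majorities share an index, so two edges that separate the medians would both separate some $s_i$ from $s'_i$.

Fix an integer $m \geq 3$, and identify the colors in $[m]$ with the standard basis of $\R^m$. Let $X \subseteq \R^m \times \R^m$ be the square complex whose cells are the sets $\mathrm{conv}(A) \times \mathrm{conv}(A')$, where $A,A' \subseteq [m]$ are disjoint and each has size $1$ or $2$. This is the discrete configuration space of two points in $K_m$~\cite{Abrams00}. Complexes of this kind were linked to local colorings in~\cite{STV09}. The complex $X$ is connected, and the exchange $\nu$ of the two coordinates acts freely on it. Let $\wt{X}$ be its universal cover. Let $\Gamma$ be the group of all lifts to $\wt{X}$ of the identity and of $\nu$, which we call {\em even} and {\em odd}, respectively.

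\begin{lemma}\label{lemma:trees}
There are trees $T_1,T_2$ and maps $p_i:V(\wt{X}) \to V(T_i)$ as follows. The group $\Gamma$ acts on the disjoint union of the trees, with $\omega p_i(x) = p_i(\omega x)$ for even $\omega$ and $\omega p_i(x) = p_{3-i}(\omega x)$ for odd $\omega$. The map $p_i$ is constant on each edge along which the $i$th coordinate is constant, and sends every other edge to an edge. Call $p_1(x)$ and $p_2(x)$ {\em compatible} for every $x \in V(\wt{X})$. Then the following holds.
\begin{enumerate}
  \item\label{itm:col} There is a $\Gamma$-invariant map $\col:V(T_1) \cup V(T_2) \to [m]$ that gives compatible vertices distinct colors.
  \item\label{itm:med} If $k$ is odd and $s_j \in V(T_1)$ is compatible with $s'_j \in V(T_2)$ for all $j \in [k]$, then $\med(s_1,\ldots,s_k)$ is compatible with $\med(s'_1,\ldots,s'_k)$.
  \item\label{itm:free} An even element of $\Gamma$ with bounded orbits in both trees is the identity.
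\end{enumerate}
\end{lemma}

\begin{proof}
Say that an edge has type $i$ if the $i$th coordinate changes along it. The link of each vertex of $X$ is a simple graph, and it is bipartite according to the types. By Gromov's link condition~\cite[Chapter~II.5]{BH99}, $\wt{X}$ is a CAT(0) square complex. We use three standard facts about such complexes. First, every hyperplane splits the complex into two halves, and the graph distance between two vertices is the number of hyperplanes that separate them~\cite{Sageev95}. Second, the $1$-skeleton is a median graph~\cite{Chepoi00}, so for any odd number of vertices there is a vertex that lies on the majority side of every hyperplane~\cite{BB84}. Third, an isometry with a bounded orbit has a fixed point~\cite[Corollary~II.2.8]{BH99}.

All the edges crossed by a hyperplane have the same type, and distinct hyperplanes of the same type are disjoint. So the hyperplanes of type $i$ are the edges of a tree $T_i$, whose vertices are the regions into which they cut $\wt{X}$. Let $p_i(x)$ be the region that contains $x$. Even elements preserve the types and odd elements exchange them, which gives the action.

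All vertices of $\wt{X}$ in a region $s \in V(T_i)$ have the same $i$th coordinate in $X$, and we let $\col(s)$ be this color. Item~\ref{itm:col} follows, because the two coordinates of a vertex of $X$ are distinct. For Item~\ref{itm:med}, choose $x_j$ with $p_1(x_j)=s_j$ and $p_2(x_j)=s'_j$. The majority vertex of $x_1,\ldots,x_k$ projects to the two medians. For Item~\ref{itm:free}, the distance between two vertices of $\wt{X}$ is the sum of the distances between their projections. So the given element has a bounded orbit in $\wt{X}$, and thus a fixed point. A deck transformation with a fixed point is the identity.
\end{proof}

\subsection{Lifting a Local Coloring}

Let $G$ and $H$ be connected non-bipartite graphs. Let $\wt{G}$ and $\wt{H}$ be their universal covering trees, with deck groups $\Gamma_G$ and $\Gamma_H$. Call the two sides of each tree {\em even} and {\em odd}, and call a deck transformation {\em odd} if it exchanges the sides and {\em even} otherwise. Both groups contain odd elements. We write $\parity(\cdot) \in \{0,1\}$ for all these parities.

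Let $Y$ be the subgraph of $\wt{G} \times \wt{H}$ induced by the pairs of vertices of equal parity. It is connected and bipartite, with the even pairs on one side and the odd pairs on the other. The group
\[ \Pi = \{ (\gamma,\delta) \in \Gamma_G \times \Gamma_H \mid \parity(\gamma)=\parity(\delta) \} \]
acts on $Y$, and its odd elements exchange the sides.

\begin{lemma}\label{lemma:cover}
If $G \times H$ has a local $3$-coloring with colors in $[m]$, then there exist a parity-preserving homomorphism $\rho:\Pi \to \Gamma$ and a map $\varphi$, which sends the even vertices of $Y$ to $V(T_1)$ and the odd ones to $V(T_2)$, such that
\begin{enumerate}
  \item[(a)] adjacent vertices have compatible images,
  \item[(b)] vertices with a common neighbor have images at distance at most $1$, and
  \item[(c)] $\varphi(\alpha y) = \rho(\alpha)\varphi(y)$ for all $\alpha \in \Pi$ and $y \in V(Y)$.
\end{enumerate}
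\end{lemma}

\begin{proof}
Pull the coloring back to a local $3$-coloring $c$ of $\wt{G} \times \wt{H}$. The edges of $Y$ correspond to the pairs $(e,e')$ of an edge $e=g_0g_1$ of $\wt{G}$ and an edge $e'=h_0h_1$ of $\wt{H}$, where the subscripts give the parities. Put $\zeta(e,e') = (c(g_0,h_0),c(g_1,h_1))$, which is a vertex of $X$.

For any vertices $g$ of $\wt{G}$ and $h$ of $\wt{H}$, the points $\zeta(e,e')$ with $g \in e$ and $h \in e'$ lie in one cell of $X$. To see this, note that the corresponding edges of $Y$ form a complete bipartite graph. If $g$ and $h$ have equal parity, it is the star around $(g,h)$, and otherwise its sides are $\{g\} \times N(h)$ and $N(g) \times \{h\}$. In a local $3$-coloring, the sides of a complete bipartite graph get disjoint sets of at most two colors each.

View the two covering trees as metric spaces with unit edges. To each point $x$ of a tree, attach a probability distribution $\mu_x$ on its edges. At the midpoint of an edge it is concentrated on that edge, at a vertex it is uniform on the incident edges, and on each half-edge it is interpolated linearly. Let $\zeta(x,x')$ be the expectation of $\zeta(e,e')$ under $\mu_x \times \mu_{x'}$. By the previous paragraph, this is a continuous map from the Cartesian product of the two spaces to $X$. It agrees with the earlier definition when edges are identified with their midpoints. Moreover, $\zeta \circ \alpha = \nu^{\parity(\alpha)} \circ \zeta$ for all $\alpha \in \Pi$.

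The domain is simply connected, so $\zeta$ lifts to a map $\wt{\zeta}$ into $\wt{X}$. For each $\alpha \in \Pi$, there is a unique $\rho(\alpha) \in \Gamma$ of the same parity with $\wt{\zeta} \circ \alpha = \rho(\alpha) \circ \wt{\zeta}$, and uniqueness makes $\rho$ a homomorphism.

Let $y=(g,h)$ be an even vertex of $Y$. The product of the balls of radius $1/2$ around $g$ and $h$ is connected, and $\zeta$ maps it into a cell with constant first coordinate. So the vertices $\wt{\zeta}(e,e')$, over all edges $(e,e')$ of $Y$ at $y$, lie in a single vertex or edge of $\wt{X}$ with constant first coordinate. We let $\varphi(y)$ be their common image under $p_1$. For odd $y$, we define $\varphi(y)$ in the same way using $p_2$. Then (a) and (c) are immediate. For (b), the images of the neighbors of $y$ are obtained by applying the other projection to that single vertex or edge.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

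\begin{proof}
Suppose that $G \times H$ has a local $3$-coloring and that neither factor has one. Passing to components, we may assume that $G$ and $H$ are connected, and they are not bipartite. Take $\rho$ and $\varphi$ from Lemma~\ref{lemma:cover}. For odd $\gamma \in \Gamma_G$ and odd $\delta \in \Gamma_H$, put
\[ a_\gamma = \rho(\gamma^2,1) \quad \mbox{and} \quad b_\delta = \rho(1,\delta^2). \]
The three elements $a_\gamma$, $b_\delta$, and $\rho(\gamma,\delta)$ commute with each other. In each of two cases, we find a local $3$-coloring of one covering tree that is invariant under its deck group. It descends to the corresponding factor, a contradiction.

\medskip\noindent{\bf Case 1: some $a_\gamma$ or $b_\delta$ is the identity.}
By symmetry, assume that $b_\delta=1$. Take an even vertex $h_0$ of $\wt{H}$ and the path $h_0,h_1,\ldots,h_k=\delta h_0$, whose length $k$ is odd. Extend it to a walk $(h_i)_{i \in \Z}$ by $h_{i+k}=\delta h_i$. For a vertex $g$ of $\wt{G}$, consider the vertices $\varphi(g,h_i)$ with $i \equiv \parity(g) \pmod 2$. By (c), they depend only on $i$ modulo $2k$. Let $s(g)$ be the median of the $k$ terms of one period.

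If $g$ and $g'$ are adjacent, then $\varphi(g,h_i)$ is compatible with $\varphi(g',h_{i+1})$ for all relevant $i$. By Item~\ref{itm:med} of Lemma~\ref{lemma:trees}, $s(g)$ and $s(g')$ are compatible, so they have distinct colors. By (b) and~\eqref{eq:lip}, the values of $s$ on the neighbors of a vertex are pairwise at distance at most $1$ in a tree, so there are at most two of them. Thus $\col \circ s$ is a local $3$-coloring of $\wt{G}$. By (c), $s(\gamma g)$ equals $\rho(\gamma,1)s(g)$ for even $\gamma$ and $\rho(\gamma,\delta)s(g)$ for odd $\gamma$. Hence $\col \circ s$ is $\Gamma_G$-invariant.

\medskip\noindent{\bf Case 2: no $a_\gamma$ and no $b_\delta$ is the identity.}
Each of these elements commutes with an element that exchanges the trees. If it had bounded orbits in one tree, it would have them in both, contrary to Item~\ref{itm:free} of Lemma~\ref{lemma:trees}. So it acts on each tree as a nontrivial translation along a unique invariant line, its axis. Commuting translations have the same axis. Since every $a_\gamma$ commutes with every $b_\delta$, they all share the same axes $\Lambda_1 \subseteq T_1$ and $\Lambda_2 \subseteq T_2$.

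Fix odd $\gamma_0$ and $\delta_0$, put $b=b_{\delta_0}$ and $o=\rho(\gamma_0,\delta_0)$, and orient both axes in the direction in which $b$ moves them. We claim that $\rho(\Pi)$ preserves $\Lambda_1 \cup \Lambda_2$ with its orientation. This holds for $\rho(\gamma,\delta_0)$ with $\gamma$ odd, because it commutes with $b$. In particular, it holds for $o$. As $a_{\gamma_0}$ commutes with $o$, it moves both axes forward or both backward. So the claim also holds for $\rho(\gamma_0,\delta)$ with $\delta$ odd, which commutes with $a_{\gamma_0}$. These two kinds of elements generate $\rho(\Pi)$, and the claim follows.

The point of the axis nearest to a vertex $s$ is $\med(b^{-1}s,s,bs)$. Since $b$ preserves compatibility, Item~\ref{itm:med} of Lemma~\ref{lemma:trees} shows that projection to the axes preserves it too. The projection does not increase distances, and it commutes with $\rho(\Pi)$. We may therefore assume that $\varphi$ takes its values on the axes, with (a), (b), and (c) still valid.

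Number the vertices of $\Lambda_1$ by the integers along its orientation, and transfer the numbering to $\Lambda_2$ using $o$. The color of a vertex on either axis is then a function of its number, and this function is periodic because it is invariant under $b$. Let $L$ be its least period. On each axis, an element of $\rho(\Pi)$ shifts the numbers by a constant and preserves the colors, so the shift is a multiple of $L$. Writing $\kappa(y)$ for the number of $\varphi(y)$, we get that $\kappa \bmod L$ is $\Pi$-invariant.

For an edge $yy'$ of $Y$ with $y$ even, the difference $\kappa(y')-\kappa(y)$ is not a multiple of $L$, by (a). It changes by at most $1$ between edges that share a vertex, by (b). As $Y$ is connected, all these differences lie in a single interval $[jL+1,jL+L-1]$. Put $\psi(y) = \kappa(y)-\parity(y) \cdot (j+\frac{1}{2})L$. Then
\begin{equation}\label{eq:psi}
|\psi(y)-\psi(y')| \leq \begin{cases} L/2-1 & \mbox{if $y$ and $y'$ are adjacent,} \\ 1 & \mbox{if $y$ and $y'$ have a common neighbor.} \end{cases}
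\end{equation}
For $\alpha \in \Pi$, we have $\psi(\alpha y)-\psi(y) \equiv \parity(\alpha) \cdot L/2 \pmod L$. By~\eqref{eq:psi}, this difference changes by less than $L$ along an edge, so it is a constant $\tau(\alpha)$. The map $\tau:\Pi \to \R$ is a homomorphism with $\tau(\alpha) \equiv \parity(\alpha) \cdot L/2 \pmod L$.

The numbers $\tau(\gamma_0^2,1)/2$ and $\tau(1,\delta_0^2)/2$ are integer multiples of $L/2$, and their sum $\tau(\gamma_0,\delta_0)$ is an odd multiple. So one of them is a multiple of $L$. By symmetry, assume that it is $\beta = \tau(1,\delta_0^2)/2$. Fix an edge $h_0h_1$ of $\wt{H}$ with $h_0$ even, and define for the vertices $g$ of $\wt{G}$
\[ F_1(g) = \psi \big( g,h_{\parity(g)} \big), \qquad F_2(g) = \psi \big( g,\delta_0 h_{1-\parity(g)} \big) - \beta, \qquad F = \min(F_1,F_2). \]
Both $F_1$ and $F_2$ satisfy the bounds of~\eqref{eq:psi} on $\wt{G}$, hence so does $F$. An even $\gamma$ shifts both functions by $\tau(\gamma,1) \equiv 0 \pmod L$. For an odd $\gamma$, we have
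\begin{align*}
F_2(\gamma g) &= F_1(g)+\tau(\gamma,\delta_0)-\beta, \\
F_1(\gamma g) &= F_2(g)+\beta+\tau(\gamma,\delta_0^{-1}) = F_2(g)+\tau(\gamma,\delta_0)-\beta,
\end{align*}
so $F(\gamma g)-F(g) = \tau(\gamma,\delta_0)-\beta \equiv L/2 \pmod L$.

Color each vertex $g$ by the residue modulo $L$ of the integer $F(g)+\parity(g) \cdot L/2$. We have just seen that this coloring is $\Gamma_G$-invariant. It is proper by the first bound of~\eqref{eq:psi}, and by the second, the neighbors of each vertex receive at most two colors. This is a local $3$-coloring, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Abrams00} A.~Abrams. {\em Configuration Spaces and Braid Groups of Graphs}. PhD thesis, UC Berkeley, 2000.

\bibitem{AM21} M.~Alishahi and F.~Meunier. Topological bounds for graph representations over any field. {\em SIAM J. Discrete Math.}, 35, 2021.

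\bibitem{AN06} N.~Alon and A.~Naor. Approximating the cut-norm via Grothendieck's inequality. {\em SIAM J. Comput.}, 35, 2006.

\bibitem{AW86} N.~Alon and D.~B. West. The Borsuk--Ulam theorem and bisection of necklaces. {\em Proc. Amer. Math. Soc.}, 98, 1986.

\bibitem{AH21} I.~Attias and I.~Haviv. Local orthogonality dimension. arXiv:2110.00718, 2021.

\bibitem{BB84} H.-J. Bandelt and J.-P. Barth\'elemy. Medians in median graphs. {\em Discrete Appl. Math.}, 8, 1984.

\bibitem{BH99} M.~R. Bridson and A.~Haefliger. {\em Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{Chepoi00} V.~Chepoi. Graphs of some CAT(0) complexes. {\em Adv. Appl. Math.}, 24, 2000.

\bibitem{Descartes54} B.~Descartes. Solution to advanced problem no.~4526. {\em Amer. Math. Monthly}, 61, 1954.

\bibitem{ES85} M.~El-Zahar and N.~Sauer. The chromatic number of the product of two $4$-chromatic graphs is $4$. {\em Combinatorica}, 5, 1985.

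\bibitem{EFHKRS86} P.~Erd\H{o}s, Z.~F\"uredi, A.~Hajnal, P.~Komj\'ath, V.~R\"odl, and \'A.~Seress. Coloring graphs with locally few colors. {\em Discrete Math.}, 59, 1986.

\bibitem{EH66} P.~Erd\H{o}s and A.~Hajnal. On chromatic number of graphs and set-systems. {\em Acta Math. Acad. Sci. Hungar.}, 17, 1966.

\bibitem{GRRSV20} C.~Godsil, D.~E. Roberson, B.~Rooney, R.~\v{S}\'amal, and A.~Varvitsiotis. Vector coloring the categorical product of graphs. {\em Math. Program.}, 182, 2020.

\bibitem{HW21} X.~He and Y.~Wigderson. Hedetniemi's conjecture is asymptotically false. {\em J. Combin. Theory Ser. B}, 146, 2021.

\bibitem{Hed66} S.~T. Hedetniemi. {\em Homomorphisms of Graphs and Automata}. PhD thesis, University of Michigan, 1966.

\bibitem{KMS98} D.~Karger, R.~Motwani, and M.~Sudan. Approximate graph coloring by semidefinite programming. {\em J. ACM}, 45, 1998.

\bibitem{KPS05} J.~K\"orner, C.~Pilotto, and G.~Simonyi. Local chromatic number and Sperner capacity. {\em J. Combin. Theory Ser. B}, 95, 2005.

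\bibitem{KN99} A.~V. Kostochka and J.~Ne\v{s}et\v{r}il. Properties of Descartes' construction of triangle-free graphs with high chromatic number. {\em Combin. Probab. Comput.}, 8, 1999.

\bibitem{Minty62} G.~J. Minty. A theorem on $n$-coloring the points of a linear graph. {\em Amer. Math. Monthly}, 69, 1962.

\bibitem{NR79} J.~Ne\v{s}et\v{r}il and V.~R\"odl. A short proof of the existence of highly chromatic hypergraphs without short cycles. {\em J. Combin. Theory Ser. B}, 27, 1979.

\bibitem{Peeters96} R.~Peeters. Orthogonal representations over finite fields and the chromatic number of graphs. {\em Combinatorica}, 16, 1996.

\bibitem{PR81} S.~Poljak and V.~R\"odl. On the arc-chromatic number of a digraph. {\em J. Combin. Theory Ser. B}, 31, 1981.

\bibitem{Raanes26} S.~Raanes. Counterexamples to the weak Hedetniemi conjecture. arXiv:2608.07818, 2026.

\bibitem{RBG01} L.~R\'onyai, L.~Babai, and M.~K. Ganapathy. On the number of zero-patterns of a sequence of polynomials. {\em J. Amer. Math. Soc.}, 14, 2001.

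\bibitem{Sageev95} M.~Sageev. Ends of group pairs and non-positively curved cube complexes. {\em Proc. London Math. Soc.}, 71, 1995.

\bibitem{Seymour16} P.~Seymour. Tree-chromatic number. {\em J. Combin. Theory Ser. B}, 116, 2016.

\bibitem{SDL13} K.~Shanmugam, A.~G. Dimakis, and M.~Langberg. Local graph coloring and index coding. In {\em Proc. IEEE ISIT}, 2013.

\bibitem{Shitov19} Y.~Shitov. Counterexamples to Hedetniemi's conjecture. {\em Ann. of Math.}, 190, 2019.

\bibitem{ST06} G.~Simonyi and G.~Tardos. Local chromatic number, Ky Fan's theorem, and circular colorings. {\em Combinatorica}, 26, 2006.

\bibitem{STV09} G.~Simonyi, G.~Tardos, and S.~T. Vre\'cica. Local chromatic number and distinguishing the strength of topological obstructions. {\em Trans. Amer. Math. Soc.}, 361, 2009.

\bibitem{SZ10} G.~Simonyi and A.~Zsb\'an. On topological relaxations of chromatic conjectures. {\em European J. Combin.}, 31, 2010.

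\bibitem{Wrochna17} M.~Wrochna. Square-free graphs are multiplicative. {\em J. Combin. Theory Ser. B}, 122, 2017.

\bibitem{Zhu11} X.~Zhu. The fractional version of Hedetniemi's conjecture is true. {\em European J. Combin.}, 32, 2011.

\bibitem{Zhu20} X.~Zhu. A note on the Poljak--R\"odl function. {\em Electron. J. Combin.}, 27(3), 2020.

\bibitem{Zhu21} X.~Zhu. Relatively small counterexamples to Hedetniemi's conjecture. {\em J. Combin. Theory Ser. B}, 146, 2021. arXiv:2004.09028.

\bibitem{Zhu25} X.~Zhu. A survey on Hedetniemi's conjecture. arXiv:2502.16078, 2025.

\end{thebibliography}

\end{document}
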